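\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{An operational uncertainty relation singles out the Bloch ball:\\
Tsirelson's bound without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The preparation uncertainty of a qubit can be written as a trade-off $C^2+(1-U)^2\le1$ between complementarity $C$ and uncertainty $U$, two numbers read off the statistics of a pair of binary observables. Saha, Oszmaniec, Czekaj, Horodecki and Horodecki derived Tsirelson's bound from this trade-off for statistics with reflection symmetries. They left open whether the symmetries can be removed.

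We settle this question. A finite-dimensional system with unrestricted measurements obeys the trade-off for all pairs of sharp extremal binary observables if and only if its state space is a Euclidean ball. Symmetry is thus a consequence of the relation, and all bipartite no-signaling correlations of such a system are quantum. Only the leading order $2U\ge(1-o(1))C^2$, for nearly identical observables, is needed. If its coefficient is lowered to $1-\eps$, the largest possible CHSH value is $2\sqrt2\,(1+\pi^2\eps/32)+O(\eps^2)$, uniformly in the dimension.

Finally, we find the limits of this approach. Imposed on one pair of observables, the trade-off allows the CHSH value $3$. There is also a four-level system whose statistics sets are all exactly quantum and which supports a Popescu--Rohrlich box. For systems with ideal filters, the trade-off on two-level faces restores Tsirelson's bound for any number of levels.
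\end{abstract}

\section{Introduction}

Quantum mechanics limits how well two observables can be predicted at once. It also limits nonlocality: the Clauser--Horne--Shimony--Holt (CHSH) expression \cite{CHSH} never exceeds Tsirelson's bound $2\sqrt2$ \cite{Tsirelson}, although no-signaling permits the value $4$ \cite{PR}. It is natural to ask whether the first limitation explains the second. Connections have been found using anticommuting observables \cite{VW}, steering \cite{OW} and covariance matrices \cite{CC}.

Saha \emph{et al.} \cite{Saha} posed the question in terms of prepare-and-measure statistics alone. They assigned a complementarity $C$ and an uncertainty $U$ to the set of statistics of two binary observables, and found the trade-off between these numbers for a qubit. They then derived Tsirelson's bound from this trade-off and no-signaling, assuming that the set is invariant under reflections in the diagonals of the square of probabilities. Removing this assumption is one of their open problems. A symmetry assumption also enters the link between uncertainty and contextuality found in \cite{Catani}.

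The closest other results concern \emph{sequential} measurements. Sun, Yu and Chen \cite{SYC} obtained Tsirelson's bound from a relation between uncertainty and disturbance, again with a symmetry assumption. Sun, Zhou and Yu \cite{SZY} avoided that assumption with their principle of no disturbance without uncertainty. Ramanathan \cite{Ram} recently showed that this principle generates the quantum set in the simplest Bell scenario. The principle requires repeatable measurements whose output state depends only on the outcome, and it constrains every state separately. For binary observables it places the whole set of statistics inside the ellipse of a qubit. For a given pair of observables, the trade-off of \cite{Saha} is a strictly weaker condition, and it involves no state update.

Here we show that this weaker condition, imposed on all pairs, determines the state space. Even its leading order for nearly identical observables forces the state space to be a ball. In reconstructions of quantum theory the ball usually comes from a group acting transitively on pure states \cite{Hardy,MM}. We assume nothing about transformations. We do assume, unlike \cite{Saha}, that all measurements compatible with the state space are available, and we show that this assumption cannot simply be dropped.

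The paper is arranged as follows. Section~\ref{sec:frame} fixes the framework. Section~\ref{sec:pair} shows that one pair of observables is not enough. Section~\ref{sec:ball} contains the main result. In Section~\ref{sec:tsi} we deduce Tsirelson's bound and find its optimal first-order correction under weaker relations. Section~\ref{sec:many} treats systems with more levels, and Section~\ref{sec:open} lists open problems. The longer proofs are in the Appendices.

\section{Framework and notation}\label{sec:frame}

A system is a compact convex set $K$ of states in a finite-dimensional real space \cite{Barrett}. An observable is a finite family of nonnegative affine functions on $K$, called effects, that sum to one. Unless stated otherwise, every such family is allowed. This is the no-restriction hypothesis.

We use the terminology of \cite{Saha}. An observable is \emph{sharp} if each outcome is certain in some state. It is \emph{extremal} if it is not a mixture of two different observables. It is \emph{clean} if it can simulate, by classical post-processing, every observable that simulates it. An observable is clean exactly when its nonzero effects lie on extreme rays of the cone of nonnegative affine functions \cite{FHL}.

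We identify a binary observable with its mean value $X:K\to[-1,1]$. It is sharp when it attains both $1$ and $-1$. The \emph{statistics set} of a pair is
\[
S_{X,Y}=\{(X(P),Y(P)):P\in K\}\subset S=[-1,1]^2 .
\]

\begin{definition}[Complementarity and uncertainty \cite{Saha}]
\begin{align}
C_{X,Y}&=\max\{r\ge0:\ z+rS\subset S_{X,Y}\text{ for some }z\},\\
U_{X,Y}&=1-\tfrac12\max\{|x|+|y|:(x,y)\in S_{X,Y}\}.
\end{align}
\end{definition}

Thus $C$ is the rescaling measure of \cite{Saha}, and $U$ is normalized as in the qubit relation of that paper. On a ball of any dimension, two sharp observables whose axes make an angle $\vartheta\le\pi/2$ have $C=\sin(\vartheta/2)$ and $1-U=\cos(\vartheta/2)$. They saturate the relation
\begin{equation}\label{eq:UR}
C_{X,Y}^2+(1-U_{X,Y})^2\le1 .
\end{equation}
For small $C$ this reads $U\ge C^2/2+O(C^4)$. We will allow any relation and keep track only of the leading coefficient.

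\begin{definition}[Strength]\label{def:strength}
A system obeys an uncertainty relation of strength $\lambda>0$ if
\[
U_{X,Y}\ge f(C_{X,Y})
\]
for all sharp extremal binary observables $X,Y$, where $f(c)>0$ for $c>0$ and
$\liminf_{c\to0^+}2f(c)/c^2\ge\lambda$.
\end{definition}

Relation \eqref{eq:UR} has strength $1$.

\begin{rem}
In \cite{Saha} the relation is postulated only for observables that are also clean. Call $K$ a \emph{generalized bit} if all its sharp extremal binary observables are clean, so that none has a proper refinement. For these systems Definition~\ref{def:strength} concerns exactly the pairs covered by that postulate.

Generalized bits need have no symmetry. Every body with a unique supporting hyperplane at each boundary point is one, since an effect vanishing at a given boundary point is then fixed up to a factor. Every centrally symmetric body is one as well. There a sharp extremal observable is $\xi\cdot z$ with $\xi$ extreme in the polar body, so $1\pm\xi\cdot z$ lie on extreme rays.
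\end{rem}

In a Bell experiment Bob holds the system $K$, while Alice's system is arbitrary. Her setting $i$ gives the outcome $a$ with probability $p_{a|i}$ and leaves Bob in a state $P_{a|i}\in K$. As in \cite{Saha}, steering is limited only by no-signaling:
\begin{equation}\label{eq:NS}
\sum_a p_{a|i}P_{a|i}=P\quad\text{for all } i .
\end{equation}
For $i=1,2$ and $a=\pm1$, the CHSH value is
\begin{equation}\label{eq:CHSH}
\I=\sum_a a\,p_{a|1}\,(X+Y)(P_{a|1})+\sum_a a\,p_{a|2}\,(X-Y)(P_{a|2}).
\end{equation}
Every binary observable is a mixture of a sharp one and the constants $\pm1$. If $X$ or $Y$ is constant, or if $Y=\pm X$, then $\I\le2$. To bound $\I$ it is therefore enough to consider sharp $X,Y$ with a two-dimensional statistics set.

\section{One pair of observables is not enough}\label{sec:pair}

The most direct reading of the question in \cite{Saha} imposes \eqref{eq:UR} only on the two observables that Bob measures. In this form the answer is negative, even for a centrally symmetric statistics set.

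\begin{fact}\label{fact:pair}
There is a generalized bit with clean, sharp and extremal observables $X,Y$ that saturate \eqref{eq:UR} and allow $\I=3$.
\end{fact}

\begin{proof}
For $0<t<\frac12$ let $K$ be the octagon
\[
|x|\le1,\qquad |y|\le1,\qquad |x+y|\le\tfrac32,\qquad |2(1+t)y-x|\le2+t .
\]
Its vertices are $\pm(1,\frac12)$, $\pm(1,-\frac12)$, $\pm(\frac12,1)$ and $\pm(t,1)$. Let $X=x$ and $Y=y$. Each of their four effects vanishes on an edge, so both observables are clean, sharp and extremal.

The list of vertices gives $U=1/4$. A largest inscribed square can be centered at the origin, so $C=(2+t)/(3+2t)$. This takes every value between $5/8$ and $2/3$, including $\sqrt7/4$, for which \eqref{eq:UR} is an equality. Finally, take $P_{a|1}=a(1,\frac12)$ and $P_{a|2}=a(1,-\frac12)$, with all probabilities equal to $1/2$. Then \eqref{eq:NS} holds and $\I=3$.
\end{proof}

The example also shows the role of the no-restriction hypothesis. If only mixtures and post-processings of $X$ and $Y$ are allowed, then \eqref{eq:UR} holds for every sharp extremal pair, and Tsirelson's bound still fails.

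\section{Preparation uncertainty relation and the Bloch ball}\label{sec:ball}

The situation changes when the relation holds for all pairs.

\begin{fact}[Main result]\label{fact:main}
Let $\dim K\ge2$. Then $K$ obeys no uncertainty relation of strength greater than $1$. Moreover, the following statements are equivalent:
\begin{itemize}
\item[(i)] $K$ obeys an uncertainty relation of strength $1$;
\item[(ii)] all pairs of sharp extremal binary observables on $K$ satisfy \eqref{eq:UR};
\item[(iii)] $K$ is affinely isomorphic to a Euclidean ball.
\end{itemize}
\end{fact}

In the language of \cite{Saha}, uncertainty is the price of complementarity. Fact~\ref{fact:main} says that, at small complementarity, Bloch balls charge the highest uniform price of any system, and that they are the only systems to do so.

The proof is in Appendix~\ref{app:ball}. Its idea is as follows. Project $K$ onto a plane and take two sharp observables in nearly the same direction. Their uncertainty is governed by the radius of curvature $R$ of the boundary in that direction. Their complementarity is governed by the length $L$ of the longest chord parallel to the tangent. If $w$ is the width, strength $\lambda$ gives
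\begin{equation}\label{eq:idea}
2wR\ge\lambda L^2 .
\end{equation}
The integrals of $2wR$ and of $L^2$ over all directions compute the same area. Hence $\lambda\le1$, and for $\lambda=1$ inequality \eqref{eq:idea} is an identity. We show that only ellipses satisfy this identity.

\begin{rem}
Fact~\ref{fact:main} is akin to the theorems of Day and Nordlander, by which Hilbert spaces are the most uniformly convex normed spaces \cite{Day,Nordlander}. Nordlander's proof also compares areas. Those results concern a different quantity and start from a centrally symmetric body, whereas here central symmetry has to be derived.
\end{rem}

\section{Tsirelson bound from the uncertainty relation and no-signaling}\label{sec:tsi}

\subsection{Relations of full strength}

\begin{fact}\label{fact:tsi}
Suppose Bob's system obeys an uncertainty relation of strength $1$, for example \eqref{eq:UR}. Then $\I\le2\sqrt2$. Moreover, every bipartite experiment satisfying \eqref{eq:NS}, with any finite numbers of settings and outcomes, has a quantum model.
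\end{fact}

Once Fact~\ref{fact:main} is available, the remaining step is known \cite{Tsirelson,BBBEW,KOSW}. We include it for completeness.

\begin{proof}
We may take $K$ to be the unit ball of $\mathbb R^m$. This follows from Fact~\ref{fact:main} for $m\ge2$ and is trivial otherwise. Sharp observables have the form $X=x\cdot z$ and $Y=y\cdot z$ with unit vectors $x,y$. Hence $\I\le|x+y|+|x-y|\le2\sqrt2$.

For the second claim, choose traceless anticommuting Hermitian unitaries $\Gamma_1,\dots,\Gamma_m$ of size $N$. Represent the state $z$ by $(I+z\cdot\Gamma)/N$. Represent the effect $e_0+e\cdot z$, where $|e|\le e_0$, by $e_0I+e\cdot\Gamma\ge0$. These maps are affine and preserve all probabilities. By \eqref{eq:NS}, Alice's settings give ensembles of a single density matrix. Each of them is produced by a measurement on a fixed purification of that matrix \cite{HJW}.
\end{proof}

\subsection{Weaker relations}

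The bound is stable when the relation is weakened. Let $\I_{\max}(\eps)$ be the supremum of \eqref{eq:CHSH} under \eqref{eq:NS}, over all systems of any finite dimension that obey a relation of strength $1-\eps$.

\begin{fact}\label{fact:robust}
There is an absolute constant $A$ such that, for $0\le\eps<1$,
\begin{equation}\label{eq:robust}
2\sqrt2\Big(1+\frac{\pi^2}{32}\eps\Big)\le\I_{\max}(\eps)\le2\sqrt2\Big(1+\frac{\pi^2}{32}\eps\Big)+A\eps^2 .
\end{equation}
\end{fact}

The upper bound is proved in Appendix~\ref{app:upper}. It depends on the function $f$ only through its strength. The lower bound is attained by a disc deformed to have four flat edges, as shown in Appendix~\ref{app:lower}.

\section{Systems with more than two levels}\label{sec:many}

A quantum system with three or more levels has no clean binary observables. One might hope to handle such systems by a relation for clean observables with more outcomes, such as the exclusion relation of \cite{Saha}. We first show that no such relation suffices. We then give an additional assumption under which Fact~\ref{fact:main} does apply.

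\subsection{Quantum statistics sets do not bound nonlocality}

\begin{fact}\label{fact:nogo}
For $N=3$ and $N=4$ there is a system whose observables can be identified with some of the POVMs on $\mathbb C^N$, in such a way that:
\begin{itemize}
\item[(i)] every family of observables has exactly the same set of achievable outcome distributions as in quantum mechanics;
\item[(ii)] an observable is sharp, or clean, or clean and extremal, exactly when its POVM is;
\item[(iii)] no-signaling allows $\I=31/10$ for $N=3$ and $\I=4$ for $N=4$, with Bob coarse-graining clean, sharp and extremal observables.
\end{itemize}
\end{fact}

These systems satisfy the no-restriction hypothesis. They also satisfy every condition on statistics sets that holds for clean, sharp and extremal quantum observables, whatever measures of uncertainty and complementarity it uses.

\begin{proof}
Fix a traceless Hermitian matrix $Q$, and let $V$ be the space of Hermitian matrices $E$ with $\tr EQ=0$. Note that $I\in V$. Let $K$ be the orthogonal projection of the set of density matrices onto $V$. Thus two density matrices give the same state when they differ by a multiple of $Q$.

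The affine functions on $K$ are the maps $\omega\mapsto\tr E\omega$ with $E\in V$. Such a function is nonnegative exactly when $E\ge0$. So the observables are the POVMs with effects in $V$. This gives (i) and the claim about sharpness.

Next we use a known rank-one decomposition \cite{SZ}. Let $0\le E\in V$. The operator $\sqrt EQ\sqrt E$ on the range of $E$ is traceless. Its diagonal therefore vanishes in any orthonormal basis $\{\phi_k\}$ of that range which is unbiased to its eigenbasis. Hence
\begin{equation}\label{eq:rankone}
E=\sum_k\sqrt E\,\proj{\phi_k}\sqrt E
\end{equation}
is a sum of rank-one elements of $V$. So the clean observables are those whose nonzero effects have rank one, as in quantum mechanics. If such a POVM is a mixture of other POVMs, their effects are proportional to its effects and so lie in $V$. This proves (ii). By \eqref{eq:rankone}, every projective measurement in $V$ is a coarse-graining of a rank-one projective measurement in $V$.

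For $N=4$ take $Q=\sigma_z\otimes\sigma_z$, $X=\sigma_z\otimes I$ and $Y=I\otimes\sigma_z$. Let Alice's first setting prepare $\ket{00}$ or $\ket{11}$, and her second $\ket{01}$ or $\ket{10}$, each with probability $1/2$. Here and below the state for $a=+1$ is listed first. The two averages differ by $Q/2$, so \eqref{eq:NS} holds in $K$, and $\I=4$.

For $N=3$ take
\[
Q=\operatorname{diag}(1,-4,3),\qquad X,Y=\tfrac15(3\sigma_z\pm4\sigma_x)\oplus(-1).
\]
Then $X,Y\in V$ and $X^2=Y^2=I$. Let the first setting prepare $\ket0$ or $\ket2$ with probabilities $5/8$ and $3/8$. Let the second prepare $(\ket0\pm\ket1)/\sqrt2$ with equal probabilities. The averages differ by $Q/8$, and
$\I=\frac58\cdot\frac65+\frac38\cdot2+\frac85=\frac{31}{10}$.
\end{proof}

Popescu--Rohrlich correlations are known in other theories built from quantum objects, such as the theory of channels \cite{PZ}. The point of the present example is that (i) and (ii) hold as well. It does not conflict with \cite{BBBEW}, where no-signaling is required for all quantum measurements.

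\subsection{Systems with ideal filters}

A filter is the analogue of the map $\omega\mapsto\Pi\omega\Pi$ for a projector $\Pi$. Two positive projections on an ordered space are called complementary if the positive elements fixed by either one are exactly those annihilated by the other. A \emph{filter} is one of a pair of complementary positive projections on unnormalized states, where neither increases the normalization and their adjoints are also complementary. A system is \emph{projective} if each face of $K$ is the set of states fixed by a filter \cite{AS2,BMU}.

We use the following theorem of Alfsen and Shultz \cite{AS1}, \cite[Chs.~8 and 9]{AS2}. A finite-dimensional projective system is the state space of a Euclidean Jordan algebra if and only if the face generated by any two pure states is affinely isomorphic to a Euclidean ball. Fact~\ref{fact:main} lets us replace this geometric condition by an uncertainty relation.

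\begin{fact}\label{fact:jordan}
A projective system is the state space of a Euclidean Jordan algebra if and only if every face generated by two pure states, regarded as a system, obeys an uncertainty relation of strength $1$. In that case $\I\le2\sqrt2$ for all binary observables on the whole system.
\end{fact}

\begin{proof}
A segment is a ball and obeys the relation trivially. For faces of higher dimension apply Fact~\ref{fact:main}. The equivalence now follows from the quoted theorem.

In a Euclidean Jordan algebra, binary observables satisfy $X^2,Y^2\le1$, and every state satisfies $\langle Z\rangle^2\le\langle Z^2\rangle$. The Cauchy--Schwarz inequality and \eqref{eq:NS} give
\[
\I\le\sqrt{\langle(X+Y)^2\rangle_P}+\sqrt{\langle(X-Y)^2\rangle_P}
\le2\sqrt{\langle X^2+Y^2\rangle_P}\le2\sqrt2 .\qedhere
\]
\end{proof}

Classical and quantum systems with any finite number of levels satisfy these hypotheses.

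\section{Open problems}\label{sec:open}

The main remaining question is whether ideal filters in Fact~\ref{fact:jordan} can be replaced by a weaker operational requirement. By Fact~\ref{fact:nogo}, a requirement that quantum theory satisfies must refer to more than the statistics sets of clean observables. Other questions are the following.
\begin{itemize}
\item Determine $\I_{\max}(\eps)$ beyond first order.
\item Find the largest CHSH value for a single sharp pair obeying \eqref{eq:UR}. It is at least $3$.
\item Find what must be added for three or more parties. There even locally quantum systems admit non-quantum correlations \cite{Acin}.
\end{itemize}

\appendix
\part*{Appendices}

\section{Proof of the characterization of the Bloch ball}\label{app:ball}

In Lemmas~\ref{lem:ext}--\ref{lem:phi}, $K$ obeys an uncertainty relation of strength $\lambda>0$. No smoothness is assumed.

\begin{lem}\label{lem:ext}
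Every sharp binary observable on $K$ is extremal.
\end{lem}

\begin{proof}
Binary observables form a compact convex set of finite dimension. So a non-extremal $X$ is a mixture, with positive weights, of at least two distinct extremal observables $X_1,X_2,\dots$. If $X$ is sharp, choose states with $X(P_\pm)=\pm1$. Then $X_j(P_\pm)=\pm1$ for all $j$. Hence $X_1,X_2$ are sharp and $U_{X_1,X_2}=0$, which forces $C_{X_1,X_2}=0$. Their statistics set has empty interior and contains $\pm(1,1)$, so it is the diagonal. Thus $X_1=X_2$, a contradiction.
\end{proof}

Call $G\subset\mathbb R^2$ a \emph{shadow} if it is an affine image of $K$ with nonempty interior. Sharp observables on $G$ pull back to sharp observables on $K$ with the same statistics sets. By Lemma~\ref{lem:ext}, the relation holds for all sharp pairs on every shadow.

Write $n_\theta=(\cos\theta,\sin\theta)$ and $D=\frac12(G-G)$, and put
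\begin{align*}
H(\xi)&=\max_{z\in G}\xi\cdot z, & h(\theta)&=H(n_\theta),\\
b(\theta)&=\tfrac12[h(\theta)+h(\theta+\pi)], & \rho(\theta)&=\max\{r:rn_\theta\in D\}.
\end{align*}
Thus $b$ and $\rho$ are the support function and the radial function of $D$.

We use the following standard facts \cite{Schneider}. A continuous $2\pi$-periodic function $h$ is the support function of a compact convex set exactly when the distribution $h+h''$ is a nonnegative measure. This measure, denoted $\mu_G$, is the distribution of boundary length over the angle of the outer normal. In particular, $\mu_D$ is the average of $\mu_G$ and its shift by $\pi$. The two usual formulas for the area $|D|$ then give
\begin{equation}\label{eq:area}
\int b\,d\mu_G=\int b\,d\mu_D=2|D|=\int_0^{2\pi}\rho(\theta)^2\,d\theta .
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:Delta}
\Delta(\theta,\alpha):=h(\theta+\alpha)+h(\theta-\alpha)-2h(\theta)\cos\alpha
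=\int_{-\alpha}^{\alpha}\sin(\alpha-|u|)\,d\mu_G(\theta+u).
\end{equation}
Finally, the sharp binary observables on $G$ are
\begin{equation}\label{eq:Xtheta}
X_\theta(z)=1-\frac{h(\theta)-n_\theta\cdot z}{b(\theta)} .
\end{equation}

\begin{lem}\label{lem:local}
Every shadow satisfies the inequality of measures
\begin{equation}\label{eq:local}
b(\theta)\,d\mu_G(\theta)\ge\lambda\,\rho(\theta+\pi/2)^2\,d\theta .
\end{equation}
\end{lem}

\begin{proof}
Take $X=X_{\theta+\alpha}$ and $Y=X_{\theta-\alpha}$ with $\alpha\to0^+$. Write $n=n_\theta$, $n^\perp=n_{\theta+\pi/2}$ and $b_\pm=b(\theta\pm\alpha)$.

\emph{Complementarity.} The preimage of $S$ under the affine map $(X,Y)$ is a translate of the parallelogram $T=\{z:|n_{\theta\pm\alpha}\cdot z|\le b_\pm\}$. Its vertices are
\[
\frac{s_1b_++s_2b_-}{2\cos\alpha}\,n+\frac{s_1b_+-s_2b_-}{2\sin\alpha}\,n^\perp,
\qquad s_1,s_2=\pm1 .
\]
Hence $\alpha T$ converges in Hausdorff distance, uniformly in $\theta$, to the segment $J$ with endpoints $\pm b(\theta)n^\perp$.

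For a compact convex set $B$, let $r_G(B)$ be the least $r$ such that a translate of $rG$ contains $B$. Then $C_{X,Y}=1/r_G(T)$. The function $r_G$ is finite, monotone, homogeneous and subadditive under Minkowski sums. It is therefore Lipschitz in Hausdorff distance. A translate of $rG$ contains $J$ exactly when $2b(\theta)n^\perp\in r(G-G)$, so $r_G(J)=b(\theta)/\rho(\theta+\pi/2)$. Consequently
\begin{equation}\label{eq:Casym}
C_{X,Y}=\alpha\,\frac{\rho(\theta+\pi/2)}{b(\theta)}+o(\alpha),
\end{equation}
uniformly in $\theta$. This formula holds for any planar convex body.

\emph{Uncertainty.} Choose $z_0\in G$ with $n\cdot z_0=h(\theta)$. The two nonnegative numbers $h(\theta\pm\alpha)-n_{\theta\pm\alpha}\cdot z_0$ sum to $\Delta(\theta,\alpha)$. Therefore
\[
2U_{X,Y}\le2-X(z_0)-Y(z_0)\le\frac{\Delta(\theta,\alpha)}{\min(b_+,b_-)} .
\]
Let $R$ be the density of the absolutely continuous part of $\mu_G$. By \eqref{eq:Delta} and Lebesgue's differentiation theorem, $\Delta(\theta,\alpha)=R(\theta)\alpha^2+o(\alpha^2)$ for almost every $\theta$.

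The uncertainty relation gives $2U_{X,Y}\ge(\lambda-o(1))C_{X,Y}^2$. Dividing by $\alpha^2$, we get $b(\theta)R(\theta)\ge\lambda\rho(\theta+\pi/2)^2$ almost everywhere. The singular part of $\mu_G$ is nonnegative, so \eqref{eq:local} follows.
\end{proof}

Since $b$ and $\rho$ have period $\pi$, inequality \eqref{eq:local} also holds with $\mu_D$ in place of $\mu_G$. So $\mu_D$ gives positive mass to every open interval. This means that $D$ has no corners, and its boundary is a $C^1$ curve.

Rescale so that $|D|=\pi$, and write $[\cdot,\cdot]$ for the determinant. Parametrize $\partial D$ counterclockwise by $\gamma(s)$ with $[\gamma,\gamma']=1$. The parameter is twice the swept area, so $\gamma(s+\pi)=-\gamma(s)$. Define $\varphi(s)\in(s,s+\pi)$ and $M(s)>0$ by
\begin{equation}\label{eq:phi}
\gamma(\varphi(s))=M(s)\,\gamma'(s).
\end{equation}
Then $M(s)=[\gamma(s),\gamma(\varphi(s))]$, and $\varphi(s)-s$ has period $\pi$.

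\begin{lem}\label{lem:phi}
The function $\varphi$ is nondecreasing and $1/\lambda$-Lipschitz. Moreover, $\varphi(s)-s=\pi/2$ for some $s$.
\end{lem}

\begin{proof}
Let $s_1<s_2$, and let $\theta_1\le\theta_2$ be the normal angles at $\gamma(s_1)$ and $\gamma(s_2)$. The element $ds$ equals $b$ times the length element. The point $\gamma(\varphi(s_j))$ has polar angle $\theta_j+\pi/2$. Hence
\[
s_2-s_1\ge\int_{(\theta_1,\theta_2)}b\,d\mu_D
\ge\lambda\int_{\theta_1}^{\theta_2}\rho(\theta+\pi/2)^2\,d\theta
=\lambda\,(\varphi(s_2)-\varphi(s_1))\ge0 .
\]

For the second claim we use the usual construction of an Auerbach basis. Maximize $[\gamma(s),\gamma(t)]$ over $s\le t\le s+\pi$. The maximum is positive, so it is attained with $s<t<s+\pi$. There $[\gamma'(s),\gamma(t)]=[\gamma(s),\gamma'(t)]=0$, which means $\varphi(s)=t$ and $\varphi(t)=s+\pi$. Thus $\varphi(s)-s$ and $\varphi(t)-t$ have mean $\pi/2$. The claim follows by continuity.
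\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:main}]
Integrating \eqref{eq:local} and using \eqref{eq:area} gives $\lambda\le1$. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) were noted in Section~\ref{sec:frame}. Assume (i), and let $G$ be a shadow.

\emph{The shadow is centrally symmetric.} For $\lambda=1$ both sides of \eqref{eq:local} have the same total mass, so they are equal. Hence $\mu_G$ has period $\pi$ and equals $\mu_D$. The function $h-b$ then solves $y+y''=0$, so $G$ is a translate of $D$.

\emph{The shadow is an ellipse.} By Lemma~\ref{lem:phi}, the periodic function $\varphi(s)-s$ is nonincreasing. It is therefore constant, and equal to $\pi/2$. So $M(s)=[\gamma(s),\gamma(s+\pi/2)]$ and
\[
M'(s)=[\gamma'(s),\gamma(s+\pi/2)]+[\gamma(s),\gamma'(s+\pi/2)].
\]
Both terms vanish by \eqref{eq:phi}, so $M$ is constant. Using \eqref{eq:phi} twice,
\[
M^2\gamma''(s)=M\gamma'(s+\pi/2)=\gamma(s+\pi)=-\gamma(s).
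\]
Thus $\gamma$ traces an ellipse.

\emph{The state space is an ellipsoid.} Regard $K$ as a full-dimensional body. Since all its shadows are ellipses, on every two-dimensional space of functionals its support function is a linear function plus a Euclidean norm. Additivity and the parallelogram law each involve only two vectors. So the odd part of the support function is linear on the whole space, and the even part is a Euclidean norm. This is (iii).
\end{proof}

\section{Proof of the CHSH bound for weaker relations}\label{app:upper}

We prove the upper bound in \eqref{eq:robust}. Let $\lambda=1-\eps$. All implied constants in this appendix are absolute. Since $\I\le4$, we may assume that $\eps$ is smaller than an absolute constant.

By Section~\ref{sec:frame}, we may take $X,Y$ sharp and $G=S_{X,Y}$ two-dimensional. Only the images of the steered states in $G$ enter $\I$, and they satisfy \eqref{eq:NS}. We are free to apply invertible affine maps to $G$, and Lemma~\ref{lem:local} holds in each position.

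\paragraph{Step 1: $D$ is close to an ellipse.}
By John's theorem \cite{Schneider} we can arrange that $|D|=\pi$ and $2^{-1/2}\le b,\rho\le2^{1/2}$. Then $|\gamma|$ and $|\gamma'|$ lie between the same bounds, and $\frac12\le M\le2$.

By Lemma~\ref{lem:phi}, $\varphi'\le1+O(\eps)$ almost everywhere. The mean of $\varphi'$ is $1$. Together with the second claim of that lemma, this gives
\[
\int_0^{2\pi}|\varphi'-1|\,ds=O(\eps),\qquad\varphi(s)=s+\frac\pi2+O(\eps).
\]
In particular $\gamma(\varphi(\varphi(s)))=-\gamma(s)+O(\eps)$. The function $\eta=\gamma\circ\varphi$ is Lipschitz, and \eqref{eq:phi} gives, almost everywhere,
\[
\gamma'=\frac{\eta}{M},\qquad\eta'=-\frac{\varphi'}{M\circ\varphi}\,\gamma+O(\eps).
\]
Since $M=[\gamma,\eta]$, we get $M'=[\gamma,\eta']=O(\eps)$. So $M=M_0+O(\eps)$, where $M_0=M(0)$.

Put $\zeta=\gamma+i\eta\in\mathbb C^2$. The estimates above show that $\zeta'+i\zeta/M_0$ has $L^1$ norm $O(\eps)$ on $[0,2\pi]$. Integrating the derivative of $e^{is/M_0}\zeta$ yields
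\[
\gamma(s)=\gamma(0)\cos(s/M_0)+\eta(0)\sin(s/M_0)+O(\eps),\qquad0\le s\le2\pi .
\]
Apply the linear map that sends $\gamma(0),\eta(0)$ to the standard basis. Its norm is $O(1)$, because $[\gamma(0),\eta(0)]\ge1/2$. In the new position every point of $\partial D$ has norm $1+O(\eps)$. Thus $b,\rho=1+O(\eps)$.

\paragraph{Step 2: a sharp bound on the deformation.}
In this position Lemma~\ref{lem:local} gives $d\mu_G\ge r\,d\theta$ with $r=1-O(\eps)$. So $h-r$ is the support function of a compact convex set. Its perimeter is $\int(b-r)\,d\theta=O(\eps)$. Translate $G$ so that this set contains the origin. Then
\begin{equation}\label{eq:lip}
H(\xi)-|\xi|\ \text{ is $O(\eps)$-Lipschitz on }\mathbb R^2 .
\end{equation}
In particular, $g=h-1$ and $\beta=b-1$ are of size $O(\eps)$ and are $O(\eps)$-Lipschitz.

For $|u|<\pi/2$ we have
\[
\frac{b(\theta+u)}{\cos u}\ge b(\theta)-O(\eps)|u|+\frac{u^2}4\ge b(\theta)-O(\eps^2).
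\]
The infimum of the left side over $u$ is $\rho(\theta)$. Inserting this bound in \eqref{eq:local} gives, in the sense of distributions,
\[
g''+g\ge-\eps+2\beta(\theta+\pi/2)-\beta(\theta)-O(\eps^2).
\]
Now average over the four shifts by multiples of $\pi/2$. The averages of $g$ and $\beta$ are the same function,
\[
\bar g(\theta)=\tfrac12[\beta(\theta)+\beta(\theta+\pi/2)].
\]
The terms containing $\bar g$ itself cancel, and we are left with $\bar g''\ge-\eps_1$, where $\eps_1=\eps+O(\eps^2)$.

Let $\theta_0$ be a maximum point of $\bar g$. The function $\bar g(\theta)+\eps_1(\theta-\theta_0)^2/2$ is convex, and it is at most $\bar g(\theta_0)+\eps_1(\theta-\theta_0)^2/2$. So its derivative at $\theta_0$ is zero, and it is minimal there. Since $\bar g$ has period $\pi/2$, every point lies within $\pi/4$ of a maximum point. We conclude that
\begin{equation}\label{eq:osc}
\max\bar g-\min\bar g\le\frac{\pi^2}{32}\,\eps+O(\eps^2).
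\end{equation}

\paragraph{Step 3: no-signaling removes the asymmetric part.}
After a reflection if necessary, $X=X_{\theta+\alpha}$ and $Y=X_{\theta-\alpha}$ with $0<\alpha<\pi/2$. Define $\kappa$ and $\tau$ by $1/b(\theta\pm\alpha)=\kappa\pm\tau$. Then $\kappa=1+O(\eps)$ and $\tau=O(\eps)$. By \eqref{eq:Xtheta}, $X\pm Y=\xi_\pm\cdot z-m_\pm$, where $m_\pm=O(\eps)$ and
\[
\xi_+=2\kappa\cos\alpha\;n+2\tau\sin\alpha\;n^\perp,\qquad
\xi_-=2\kappa\sin\alpha\;n^\perp+2\tau\cos\alpha\;n .
\]

For any vector $v$, the function $v\cdot z$ has the same mean in Alice's two ensembles. Add this mean to the first sum in \eqref{eq:CHSH} and subtract it from the second. This gives
\begin{equation}\label{eq:dual}
\I\le\max_{a=\pm1}\big(H(a\xi_++v)-am_+\big)+\max_{a=\pm1}\big(H(a\xi_--v)-am_-\big).
\end{equation}
With $v=0$ we get $\I\le2(\cos\alpha+\sin\alpha)+O(\eps)$. For small $\eps$ this is below $2\sqrt2$ unless $\alpha\in[\pi/6,\pi/3]$. We assume from now on that $\alpha$ lies in this interval.

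Write $H=H_D+\ell$, where the even part $H_D$ is the support function of $D$ and $\ell$ is the odd part. By \eqref{eq:lip}, $\ell(\xi_\pm)=O(\eps)$. For $v=O(\eps)$, the same estimate gives
\begin{align*}
H(a\xi_++v)&=H_D(\xi_+)+a\big(\ell(\xi_+)+n\cdot v\big)+O(\eps^2),\\
H(a\xi_--v)&=H_D(\xi_-)+a\big(\ell(\xi_-)-n^\perp\cdot v\big)+O(\eps^2).
\end{align*}
Choose $v$ with $n\cdot v=m_+-\ell(\xi_+)$ and $n^\perp\cdot v=\ell(\xi_-)-m_-$. This cancels the terms linear in $a$ in \eqref{eq:dual}.

Up to $O(\eps^2)$, the vectors $\xi_+$ and $\xi_-$ have lengths $2\kappa\cos\alpha$ and $2\kappa\sin\alpha$. Up to $O(\eps)$, their polar angles are $\theta$ and $\theta+\pi/2$. Since $b$ is $O(\eps)$-Lipschitz,
\[
\I\le\Psi(\alpha)+O(\eps^2),\qquad
\Psi(\alpha)=2\kappa(\alpha)\big(b(\theta)\cos\alpha+b(\theta+\pi/2)\sin\alpha\big).
\]

Put $\delta=\alpha-\pi/4$. For fixed $\theta$, the function $\Psi$ is $2\sqrt2\cos\delta$ plus an $O(\eps)$-Lipschitz function. Hence
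\[
\Psi(\alpha)\le\Psi(\pi/4)-\delta^2+O(\eps)|\delta|\le\Psi(\pi/4)+O(\eps^2).
\]
Finally,
\[
\Psi(\pi/4)=2\sqrt2\,\big(1+\bar g(\theta)-\bar g(\theta+\pi/4)\big)+O(\eps^2).
\]
Together with \eqref{eq:osc}, this proves the upper bound. \qed

\section{Proof of the optimality of the first-order term}\label{app:lower}

We prove the lower bound in \eqref{eq:robust}. For $0\le\eps<1$ let
\[
h(\theta)=1+\frac\eps2\Big(\frac{\pi^2}{16}-\theta^2\Big),\qquad|\theta|\le\frac\pi4,
\]
extended with period $\pi/2$. The jumps of $h'$ are nonnegative and $h\ge1$. Therefore
\begin{equation}\label{eq:example}
h+h''\ge h-\eps\ge(1-\eps)h>0 .
\end{equation}
So $h$ is the support function of a centrally symmetric body $G$ without corners. We take $K=G$, which is a generalized bit. Here $b=h$, and $\rho(\theta+\pi/2)\le h(\theta+\pi/2)=h(\theta)$.

\emph{The strength is $1-\eps$.} Up to order and relabeling of outcomes, every sharp pair is $X=X_{\theta+\alpha}$, $Y=X_{\theta-\alpha}$ with $0\le\alpha\le\pi/4$. By \eqref{eq:Casym}, $C\le\alpha+o(\alpha)$ as $\alpha\to0$. By \eqref{eq:Delta}, \eqref{eq:Xtheta} and \eqref{eq:example}, every $z\in G$ satisfies
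\[
2-X(z)-Y(z)\ge\frac{\Delta(\theta,\alpha)}{\max(b_+,b_-)}\ge(1-\eps)\alpha^2-o(\alpha^2).
\]
We have $|x|+|y|=\max|x\pm y|$, $|X-Y|=O(\alpha)$ and $G=-G$. It follows that $2U\ge(1-\eps)\alpha^2-o(\alpha^2)$. All these estimates are uniform in $\theta$.

Fix $0<\lambda'<1-\eps$. There is $\alpha_0>0$ such that $2U\ge\lambda'C^2$ whenever $\alpha\le\alpha_0$. For $\alpha_0\le\alpha\le\pi/4$, the uncertainty is continuous in $(\theta,\alpha)$, and it is positive because $G$ has no corners. So it is at least some $u_0>0$ there. Define
\[
f(c)=\inf\{U_{X,Y}:\ X,Y\text{ sharp},\ C_{X,Y}\ge c\},
\]
with the value $1$ if the set is empty. Then $U\ge f(C)$ for all sharp pairs, and $f(c)\ge\min(\lambda'c^2/2,u_0)$. Since $\lambda'$ was arbitrary, this relation has strength $1-\eps$.

\emph{The CHSH value.} We have $h(\pm\pi/4)=1$, so $X,Y=(z_1\pm z_2)/\sqrt2$ are sharp observables. Since $h'(0)=0$, the point $h(0)n_0$ lies in $G$, and so do its rotations by multiples of $\pi/2$. Take $P_{a|1}=a\,h(0)n_0$ and $P_{a|2}=a\,h(0)n_{\pi/2}$, with all probabilities equal to $1/2$. Then \eqref{eq:NS} holds, and
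\[
\I=2\sqrt2\,h(0)=2\sqrt2\Big(1+\frac{\pi^2}{32}\eps\Big).
\]
This completes the proof of Fact~\ref{fact:robust}. \qed

\end{document}
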